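\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Validity and Limits of the Boltzmann Law for Coarse Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Observable Statistical Mechanics proposes that the stationary distribution of a coarse measurement is a Boltzmann distribution in the mean energies conditioned on its outcomes. So far this law has rested on heuristics and simulations. Here we prove, without assuming thermalization, that it holds with vanishing relative error for typical coarse measurements on a large region whenever the R\'enyi-2 entropy density varies smoothly and with nonzero slope under cooling. The error obeys a sharp formula, and these measurements share one observable temperature, fixed by that slope. We also show that, unless the region is maximally mixed, the law fails to be exact for almost every measurement with three or more outcomes. In the Heisenberg chain it misses a two-spin distribution by a size-independent amount. Replacing conditional energies by conditional free energies gives a law whose relative error for typical measurements is exponentially small, and which remains accurate for few-body observables under an explicit condition.
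\end{abstract}

\maketitle

An isolated quantum system never stops evolving, but the outcome probabilities of a coarse measurement usually settle near their time averages \cite{GE}. A direct calculation of these averages involves exponentially many energy eigenvectors, and the Gibbs ensemble cannot be trusted in integrable or localized systems. Scarpa, Alhajri, Vedral and Anza \cite{SAVA}, building on Ref.~\cite{AV}, proposed a description meant to cover all such cases. From a Maximum Observable Entropy Principle they obtained the stationary distribution
\begin{equation}\label{eq:law}
 q_j=\frac{d_je^{-\beta_A\varepsilon_j}}{\mathcal Z_A},\qquad \sum_jq_j\varepsilon_j=E .
\end{equation}
Here $d_j$ is the degeneracy of outcome $j$, $\varepsilon_j$ is the mean energy conditioned on it, and the second equation fixes $\beta_A$. We call this the \emph{Boltzmann law}. It was supported by information-theoretic arguments and by simulations of seven spin chains, and it was later extended to non-commuting charges \cite{charges}. We know of no proof, error bound or rigorous counterexample.

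In this paper we provide all three, together with a more accurate law. We reduce the error for a typical measurement to one angle between two operators, and we bound that angle for an arbitrary Hamiltonian and initial state. The bound is small when the energy distribution is narrow and the entropy responds extensively to cooling. This turns a version of the heuristic of Ref.~\cite{SAVA} into a theorem. The restriction to typical measurements on large regions is real: the law fails for a two-spin measurement in one of the seven original chains.

\paragraph*{Related literature}
Three lines of work are close to ours. First, typicality shows that a random coarse observable is nearly uniformly distributed \cite{GLMTZ,Reimann,AGH}. We predict the deviation from uniformity, which those results treat as an error term.

Second, observable and Jaynes entropies are known to equilibrate \cite{Meier,Schindler,Varizi}, and thermalization has been proved for typical initial states \cite{PCC} or deduced from correlation functions \cite{Vikram}. These results do not address Eq.~\eqref{eq:law}.

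Third, Alba and Calabrese \cite{AC} found by Bethe ansatz that R\'enyi entropies after a N\'eel quench are dominated by states at a shifted energy density. This shift turns out to be the observable temperature. A different nonequilibrium temperature based on a canonical flow appears in Ref.~\cite{Fagotti}. We borrow the use of convexity to bound the length of a cooling path from Ref.~\cite{SVV}, and exponential reweighting from Refs.~\cite{Zwanzig,FS}.

\section{Results}

\subsection{Setup}

Take $N$ sites of dimension $d$ and a Hamiltonian $H=\sum_nE_n\Pi_n$ with distinct eigenvalues $E_n$ and spectral width $W$. The initial state $\rho_0$ has mean energy $E$ and energy variance $\Delta E^2$. Its infinite-time average is the diagonal ensemble $\omega=\sum_n\Pi_n\rho_0\Pi_n$. For a region $R$ of $\ell$ sites and dimension $m=d^\ell$, put
\begin{equation}
 \rho=\Tr_{R^c}\omega,\qquad C=\Tr_{R^c}[\omega(H-E)],
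\end{equation}
and $X=\rho-\openone/m$. A measurement on $R$ consists of $n_A$ orthogonal projectors $A_j$ of ranks $r_j$ that sum to the identity. Its uniform distribution is $\pi_j=r_j/m=d_j/d^N$. Its stationary distribution and conditional energies are
\begin{equation}
 p_j=\Tr\rho A_j,\qquad \varepsilon_j=E+\frac{\Tr CA_j}{p_j}.
\end{equation}
We rate a prediction $q$ by the fraction of the available information that it misses,
\begin{equation}
 \F(q)=\frac{D(p\|q)}{D(p\|\pi)},
\end{equation}
where $D$ is the relative entropy. The uniform guess has $\F=1$, however close $p$ is to $\pi$.

Cooling the initial state to $e^{-\tau H/2}\rho_0e^{-\tau H/2}/Z(\tau)$, with $Z(\tau)=\Tr\rho_0e^{-\tau H}$, changes the stationary state to $\omega e^{-\tau H}/Z(\tau)$. Every quantity above thereby becomes a function of $\tau$. A dot denotes $\partial_\tau$, and an omitted argument means $\tau=0$. In particular $C=-\dot\rho$. Let $S_2=-\log\Tr\rho^2$. For a pure initial state with $R$ the whole system, $S_2$ is the logarithm of the effective dimension $d_{\rm eff}$. We define
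\begin{equation}\label{eq:Tgamma}
 T=-\frac{\dot S_2}{2}=-\frac{\Tr\rho C}{\Tr\rho^2},\qquad
 \gamma=\frac{\|C+T\rho\|_2}{\|T\rho\|_2}.
\end{equation}
Thus $-T\rho$ is the Hilbert--Schmidt projection of $C$ on $\rho$, and $\gamma$ is the tangent of the angle between the lines they span. If $\Theta$ is the angle between $X$ and $C$, then
\begin{equation}\label{eq:Theta}
 \cos^2\Theta=\big[(1+\gamma^2)(1-e^{S_2}/m)\big]^{-1}.
\end{equation}

\subsection{The Boltzmann law for typical measurements}

A \emph{typical measurement} has $A_j=UP_jU^\dagger$, with fixed projectors $P_j$ and $U$ Haar distributed on $R$. It is coarse when
\begin{equation}
 \eta=\sqrt{n_A/\min\nolimits_jr_j}
\end{equation}
is small. For a fixed distribution $\pi$, $\eta=O(d^{-\ell/2})$.

\begin{theorem}\label{thm:typ}
There is a universal constant $K$ such that the following holds for all $H$, $\rho_0$ and $R$.

(a) Suppose that $T\ne0$, $0<\delta<1$, and $\kappa:=\gamma\delta^{-3/2}+\eta\delta^{-1/2}\le1/K$. With probability at least $1-8\delta$, the prediction \eqref{eq:law} for a typical measurement satisfies
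\begin{equation}\label{eq:main}
 \F(q)\le\frac{\gamma^2}{\delta^3}+\frac{K\eta}{\sqrt\delta},\qquad |T\beta_A-1|\le K\kappa .
\end{equation}

(b) Along any sequence with $X,C\neq0$, $n_A\to\infty$ and $\eta\to0$, we have in probability
\begin{equation}\label{eq:sharp}
 \F(q)=(1+o(1))\sin^2\Theta+O(\eta).
\end{equation}
\end{theorem}

The second bound in Eq.~\eqref{eq:main} is a zeroth law: for small $\gamma$, typical coarse measurements on $R$ all have $1/\beta_A\approx T$. This gives a meaning to the observable temperature, which Ref.~\cite{SAVA} left uninterpreted. Part (b) shows that the angle determines the error, and does not merely bound it. In particular, $T=0$ gives $\Theta=\pi/2$, and the law then does no better than the uniform guess.

\subsection{Extensive entropy makes the error small}

\begin{theorem}\label{thm:sum}
For all $H$, $\rho_0$ and $R$, and every $\tau$ with $T\ne0$,
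\begin{equation}\label{eq:gammabound}
 \gamma^2\le\frac{2\Delta E^2-\ddot S_2}{\dot S_2^{\,2}},
\end{equation}
with equality if $R$ is the whole system. Moreover,
\begin{equation}\label{eq:sumrule}
 \int_{\{T\neq0\}}\gamma^2\,\dot S_2^{\,2}\,d\tau\le2W .
\end{equation}
\end{theorem}

If $\Delta E^2$ and $\ddot S_2$ are $O(N)$ and $|\dot S_2|$ is of order $\ell$, then $\gamma^2=O(N/\ell^2)$. The law then holds on regions much larger than $\sqrt N$. On macroscopic regions the control of second derivatives can be dropped.

\begin{corollary}\label{cor:thermo}
Let $\|H\|=O(N)$. Suppose that $N^{-1}\log Z(\tau)\to f(\tau)$ and $N^{-1}S_2(\tau)\to s(\tau)$ on an open interval. Then $f$ and $s$ are differentiable at all but countably many points of it. At every point where both are differentiable and $s'\ne0$, we have $\gamma\to0$. Hence $\F(q)\to0$ and $T\beta_A\to1$ in probability for typical measurements with $\eta\to0$.
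\end{corollary}

An exponentially large effective dimension, which Ref.~\cite{SAVA} assumes, forces the law to hold along most of the cooling path, with no assumption about limits or slopes.

\begin{corollary}\label{cor:path}
Let $R$ be the whole system, $\rho_0$ pure and $W=O(N)$. Suppose that the lowest populated level has weight $w_0\ge e^{-O(N)}$ and lies $g\ge N^{-O(1)}$ below the next populated level. As $\tau$ runs from $0$ to $\tau_1=g^{-1}\log(1/w_0)$, $S_2$ takes every value in $[\log4,\log d_{\rm eff}]$. The values taken at points with $T=0$ or $\gamma>\epsilon$ form a set of measure $O(\epsilon^{-1}\sqrt{N\log N})$.
\end{corollary}

Nothing here distinguishes chaotic from non-ergodic systems. As an example, take $H=\sum_i(h_i\sigma^z_i+J_i\sigma^z_i\sigma^z_{i+1})$ with generic couplings in $[1,2]$, and a pure product state with $\langle\sigma_i^z\rangle=\mu\in(0,1)$. No $\sigma^z_i$ ever relaxes. For the whole system, $T$ and $\gamma^2T^2$ are the mean energy shift and the energy variance under the normalized squared populations. These form a product measure with magnetization $2\mu/(1+\mu^2)>\mu$. Hence $|T|\asymp N$ and $\gamma^2\asymp1/N$. By Eqs.~\eqref{eq:Theta} and \eqref{eq:sharp}, $\F\asymp1/N$ for measurements with $N$ nearly equal ranks, so this rate cannot be improved.

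\subsection{Regions of fixed size}

In thermal chains the bound is independent of $N$.

\begin{theorem}\label{thm:chain}
Consider an open chain with a translation-invariant, finite-range interaction whose thermal energy density is not constant in temperature. Let $\omega\propto e^{-\beta H}$ with $0<\beta<\infty$, and let $R$ be an interval. There are $K$ and $\ell_0$, depending only on $\beta$ and the interaction, such that $\gamma^2\le K/\ell$ whenever $N\ge\ell\ge\ell_0$.
\end{theorem}

This carries over to quenches under eigenstate thermalization. Fix $R$, and write $\Tr_{R^c}\Pi_n\rho_0\Pi_n=w_n\rho_n$ with $\Tr\rho_n=1$. Let $\varrho(e)$ be the thermal state on $R$ of the infinite chain at energy density $e$, extended boundedly and taken to be $C^2$ near $e=\lim E/N$. Assume that $\Delta E^2/N\to v>0$, that $\langle(H-E)^4\rangle=O(N^2)$ as for product states, and that
\begin{equation}\label{eq:eth}
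 \sum_nw_n\|\rho_n-\varrho(E_n/N)\|_1^2=o(1/N).
\end{equation}
An expansion of the kind introduced in Ref.~\cite{Srednicki} gives $\rho\to\varrho(e)$ and $C\to v\varrho'(e)$. So $\gamma$ tends to its thermal value, and
\begin{equation}\label{eq:eps}
 \varepsilon_j-E\to v\,\partial_e\log\Tr\varrho(e)A_j .
\end{equation}
Under these assumptions, this formula replaces the empirical fit for $\varepsilon_j$ used in Ref.~\cite{SAVA}.

\subsection{The Boltzmann law is almost never exact}

The true distribution always satisfies $\sum_jp_j\varepsilon_j=E$. For two outcomes with $\varepsilon_1\ne\varepsilon_2$, this equation alone determines $p$. Then $q=p$ identically, so the agreement found for one-spin observables in Ref.~\cite{SAVA} does not test the exponential form. One more outcome changes the picture. We allow $k$ conditional charges, since further constraints are natural in the framework \cite{charges}.

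\begin{theorem}\label{thm:nogo}
Let $\rho\ne\openone/m$, let $C_1,\dots,C_k$ be Hermitian operators on $R$, and let $n_A\ge k+2$. For Haar-almost every measurement with given ranks, there are no real $\lambda,\beta_1,\dots,\beta_k$ such that
\begin{equation}\label{eq:multi}
 \log\frac{p_j}{\pi_j}=\lambda-\sum_{a=1}^k\beta_a\frac{\Tr C_aA_j}{p_j}\quad\text{for all }j .
\end{equation}
\end{theorem}

The case $k=1$, $C_1=C$ is the Boltzmann law. The failure can be substantial, and it occurs in the model XXX+L of Ref.~\cite{SAVA}.

\begin{proposition}\label{prop:xxx}
Let $H=\sum_i(\vec\sigma_i\cdot\vec\sigma_{i+1}+B\sigma_i^z)$, $B\ne0$, on a ring of even length $N\ge4$. Start from the N\'eel state tilted by $\theta\in(0,\pi/2)$ from $z$ toward $x$. Then $q\ne p$, both for the joint measurement of $\sigma^z_0,\sigma_1^z$ and for the measurement of $\sigma^z_0+\sigma^z_1$. For the latter, at $\cos^2\theta=1/3$ and for every such $N$,
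\begin{equation}\label{eq:xxx}
 \begin{aligned}
 (p_+,p_0,p_-)&=(\tfrac16,\tfrac23,\tfrac16),\\
 (\varepsilon_+,\varepsilon_0,\varepsilon_-)-E&=(2+2B,\,-1,\,2-2B).
 \end{aligned}
\end{equation}
At the field $B=0.809$ of Ref.~\cite{SAVA}, the total variation distance between $p$ and $q$ exceeds $0.075$.
\end{proposition}

\subsection{A law of conditional free energies}

One defect of Eq.~\eqref{eq:law} is that merging two outcomes does not preserve its form. To repair this, let $\mu_j$ be the whole energy distribution conditioned on $j$, and consider rules $p_j=\pi_j/\Psi(\mu_j)$ with $\Psi>0$. Merging adds the $\pi_j$, adds the $p_j$, and mixes the $\mu_j$ with weights proportional to $p_j$. The rule survives all mergers exactly when $\Psi$ is affine, that is, $\Psi(\mu)=\int G\,d\mu$ on finitely supported $\mu$. If it also factorizes over independent systems, then $G(x+y)G(0)=G(x)G(y)$, and a continuous $G$ is an exponential. This singles out, for real $t\ne0$,
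\begin{equation}\label{eq:free}
 q^{(t)}_j=\frac{d_je^{-tF_j}}{\mathcal Z_t},\qquad
 F_j=\frac1t\log\frac{\Tr\omega e^{tH}A_j}{p_j}.
\end{equation}
The conditional free energy $F_j$ tends to $\varepsilon_j$ as $t\to0$.

\begin{theorem}\label{thm:free}
The following hold for every Hamiltonian.

(a) For any measurement, projective or not, put $\pi_j=\Tr A_j/\Tr\openone$. If the heated state satisfies $|p_j(-t)/\pi_j-1|\le\epsilon<1$ for all $j$, then
\begin{equation}\label{eq:freebound}
 \max_j\Big|\log\frac{q^{(t)}_j}{p_j}\Big|\le\log\frac{1+\epsilon}{1-\epsilon}.
\end{equation}

(b) Let $\Delta S=S_2(-t)-S_2(0)>0$ and $\eta\delta^{-1/2}\le1/K$, with $K$ universal. With probability at least $1-8\delta$, a typical measurement satisfies
\begin{equation}
 \F(q^{(t)})\le K\delta^{-3}e^{-\Delta S}.
\end{equation}

(c) On a ring, perform a fixed projective measurement on $\ell$ consecutive sites at a uniformly random position. Take any orthonormal basis. For all but a fraction $2\ell\sum_j(N\pi_j\epsilon^2)^{-1}$ of its vectors $|b\rangle$, Eq.~\eqref{eq:freebound} holds for every $t\neq0$ with the initial state proportional to $e^{-tH/2}|b\rangle$.
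\end{theorem}

If the hypotheses of Corollary~\ref{cor:thermo} hold at $\tau=0$, some fixed $t$ has $\Delta S\ge cN$ with $c>0$. The missed fraction is then exponentially small, whereas that of the Boltzmann law can be of order $1/N$.

Parts (a) and (c) cover few-body observables with order-one deviations from uniformity. By (a), the new law is exact for \emph{every} measurement on $R$ once the heated state is maximally mixed there. The natural choice of $t$ brings the mean energy to its infinite-temperature value, and it can be read off from $Z(\tau)$ without any fit. Thermalization is then needed only for this heated state. For bit strings $|b\rangle$, the states in (c) are those introduced by White \cite{White}, here sampled uniformly.

\section{Discussion}

The Boltzmann law is a first-order relation between a stationary distribution and its response to cooling. For typical measurements it holds to the extent that cooling rescales $X$ without rotating it. An extensive entropy allows an exponentially large rescaling, while convexity limits the rotation. This mechanism is indifferent to integrability. It also shows that $1/\beta_A$ differs from the thermodynamic temperature: for a Gibbs state on the whole system, $T=E(\beta)-E(2\beta)$ is extensive.

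Three limitations should be kept in mind. First, typical measurements on large regions deviate from uniformity by exponentially small amounts. Theorem~\ref{thm:typ} predicts these deviations with small relative error, but it does not cover product-basis measurements, for which Proposition~\ref{prop:xxx} shows that the law can fail.

Second, both laws take stationary conditional energy statistics as input. Neither computes $p$ from $H$ and $\rho_0$ alone. No general method can do so in the thermodynamic limit, because long-time averages are undecidable \cite{SM}.

Third, we have not verified the hypotheses of Corollary~\ref{cor:thermo}, or Eq.~\eqref{eq:eth}, for the seven quenches of Ref.~\cite{SAVA}. The energy shift found in Ref.~\cite{AC} suggests that the slope condition holds for N\'eel quenches in the gapped XXZ chain. Proving it for such quenches is a natural next step.

\section{Methods}

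Below, $K$ denotes constants that may change from line to line.

\subsection{The error for a fixed measurement}

For functions of the outcome, let $\langle x,y\rangle=\sum_j\pi_jx_jy_j$, with norm $\|\cdot\|$. For traceless Hermitian $Y$, put $(LY)_j=\Tr(A_jY)/\pi_j$, which has zero $\pi$-mean. Set $u=LX$ and $y=LC$, so that $p_j=\pi_j(1+u_j)$. Put $\zeta=\|u\|/\sqrt{\min_j\pi_j}$, which bounds $\max_j|u_j|$.

\begin{lemma}
If $u,y\ne0$ and $\zeta$ is below a universal constant, then
\begin{align}
 \F(q)&=\min_{b\in\mathbb R}\frac{\|u+by\|^2}{\|u\|^2}+O(\zeta),\label{eq:L1}\\
 \beta_A&=-\frac{\langle u,y\rangle}{\|y\|^2}+O\Big(\zeta\frac{\|u\|}{\|y\|}\Big),\label{eq:L2}
\end{align}
with universal implied constants.
\end{lemma}

\begin{proof}
Let $z_j=\varepsilon_j-E=y_j/(1+u_j)$. This function is nonzero and has zero $p$-mean, so it takes both signs. Let $q_b\propto\pi e^{-bz}$, and let $V(b)>0$ be the variance of $z$ under $q_b$. The mean of $z$ under $q_b$ has derivative $-V(b)$ and a unique zero $\beta_A$. Therefore
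\[
 \E_\pi z=\int_0^{\beta_A}V(b)\,db,\quad
 D(q_b\|\pi)=\int_0^{b}b'V(b')\,db' .
\]
Since $p$ and $q$ give $z$ the same mean, we have the Pythagorean identity \cite{Csiszar}
\[
 D(p\|\pi)=D(p\|q)+D(q\|\pi).
\]
For $b$ between $0$ and $\beta_A$ it follows that $D(q_b\|\pi)\le D(p\|\pi)\le\|u\|^2$.

Write $q_b=\pi(1+a)$. Then $D(q_b\|\pi)=\sum_j\pi_j\phi(a_j)$, where $\phi(a)=(1+a)\log(1+a)-a\ge0$. So $\phi(a_j)\le\zeta^2$, which gives $|a_j|\le2\zeta$. Hence $V(b)=(1+O(\zeta))V(0)$ on this interval. Next, $\|z-y\|\le2\zeta\|y\|$ gives $V(0)=(1+O(\zeta))\|y\|^2$. Also,
\[
 \E_\pi z=-\E_\pi\frac{uy}{1+u}=-\langle u,y\rangle+O(\zeta\|u\|\|y\|).
\]
The first integral now yields Eq.~\eqref{eq:L2}. The second yields
\[
 D(q\|\pi)=\frac{\langle u,y\rangle^2}{2\|y\|^2}+O(\zeta\|u\|^2).
\]
Together with $D(p\|\pi)=\frac12(1+O(\zeta))\|u\|^2$ and the Pythagorean identity, this proves Eq.~\eqref{eq:L1}.
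\end{proof}

\subsection{Proof of Theorem \ref{thm:typ}}

Fix a traceless Hermitian $Y\ne0$. Let $x$ have zero $\pi$-mean, and put $P=\sum_jx_jP_j$. Then $\E\,LY=0$, and the second Haar moment gives
\[
 \E\langle x,LY\rangle^2=\frac{\Tr P^2\,\Tr Y^2}{m^2-1}=\frac{m\|Y\|_2^2}{m^2-1}\|x\|^2 .
\]
So $LY$ is isotropic, up to scale, on a space of dimension $n_A-1$, and
\begin{equation}
 \E\|LY\|^2=\chi_Y:=\frac{(n_A-1)m}{m^2-1}\|Y\|_2^2 .
\end{equation}

We use three published facts.
\begin{enumerate}
\item The eigenvalues of the nested principal submatrices of $U^\dagger YU$ are uniformly distributed on a convex polytope, the Gelfand--Tsetlin polytope \cite{Bary}. The diagonal of $U^\dagger YU$, and hence $LY$, is a linear image of this point. So $LY$ is log-concave. Degenerate $Y$ follow by taking weak limits.
\item A log-concave density on $\mathbb R$ with unit variance is bounded by $1$ \cite[Lemma~5.5]{LV}.
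\item An isotropic log-concave vector $\xi\in\mathbb R^k$ satisfies $\Pr[\,|\,|\xi|/\sqrt k-1|\ge\epsilon]\le Kk^{-c\epsilon^2}$ for $0\le\epsilon\le1$, with universal $K,c>0$ \cite{Klartag}.
\end{enumerate}
If $|\xi|^2\le\delta^2k$, at least half of the coordinates satisfy $|\xi_i|\le\sqrt2\delta$. By fact 2 and Markov's inequality, this has probability at most $4\sqrt2\delta<6\delta$. Applying Markov's inequality twice more, we find that for any fixed traceless Hermitian $Y$, with probability at least $1-8\delta$,
\begin{equation}\label{eq:events}
 \delta^2\chi_X\le\|u\|^2\le\chi_X/\delta,\qquad\|LY\|^2\le\chi_Y/\delta .
\end{equation}
Since $\|X\|_2^2\le1-1/m$, this event implies $\zeta\le\eta/\sqrt\delta$.

For (a), note that $T\neq0$ implies $X\neq0$, and take $Y=X+C/T$. This is the traceless part of $\rho+C/T$, so for $\gamma\le1$,
\[
 \|Y\|_2^2=\gamma^2\|\rho\|_2^2-1/m\le\gamma^2\|X\|_2^2 .
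\]
Thus $w=u+y/T$ satisfies $\|w\|\le\gamma\delta^{-3/2}\|u\|\le\|u\|/2$, and so $\|y\|\ge|T|\|u\|/2>0$. Taking $b=1/T$ in Eq.~\eqref{eq:L1} gives the first bound. The second follows from Eq.~\eqref{eq:L2}, because
\[
 -\frac{\langle u,y\rangle}{\|y\|^2}=\frac1T-\frac{\langle w,y\rangle}{\|y\|^2}.
\]

For (b), apply fact 3 to an orthonormal basis of $\operatorname{span}(X,C)$ and to the sum of its elements. By polarization, with probability tending to one, $\|LY\|^2=(1+o(1))\chi_Y$ uniformly on this span. The minimum in Eq.~\eqref{eq:L1} is then $(1+o(1))\sin^2\Theta$, and $\zeta=O(\eta)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:sum} and its corollaries}

Let $a_n=\Tr_{R^c}\Pi_n\rho_0\Pi_n\ge0$, and define
\[
 \Lambda(\tau)=\log\sum_{n,n'}\Tr(a_na_{n'})\,e^{-\tau(E_n+E_{n'})}.
\]
Then $\Lambda=2\log Z-S_2$. The summands are nonnegative and symmetric in $n,n'$. After normalization they form a probability distribution $\nu$ on pairs of levels, and
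\[
 \ddot\Lambda=\Var_\nu(E_n+E_{n'})=2\Delta E^2-\ddot S_2 .
\]
Equation~\eqref{eq:Tgamma} gives $T=E-\E_\nu E_n$, whence
\[
 C+T\rho=Z^{-1}\sum_n(E_n-\E_\nu E_n)e^{-\tau E_n}a_n .
\]
Taking the squared norm gives $\gamma^2T^2=\Cov_\nu(E_n,E_{n'})$. Therefore
\begin{equation}\label{eq:key}
 \gamma^2\dot S_2^{\,2}=\ddot\Lambda-\Var_\nu(E_n-E_{n'})\le\ddot\Lambda .
\end{equation}
This is Eq.~\eqref{eq:gammabound}. If $R$ is the whole system, $\nu$ is supported on $n=n'$ and equality holds. The increasing function $\dot\Lambda=-\E_\nu(E_n+E_{n'})$ ranges over an interval of length at most $2W$, which proves Eq.~\eqref{eq:sumrule}.

For Corollary~\ref{cor:thermo}, the limits $f$ and $2f-s$ are convex, so both are differentiable off a countable set. At a common point of differentiability, the derivatives of the convex approximants converge, and thus $\dot S_2/N\to s'$. The cumulant generating function of $E_n+E_{n'}$ under $\nu$ is $h\mapsto\Lambda(\tau-h)-\Lambda(\tau)$. Chernoff's bound and differentiability of the limit show that $(E_n+E_{n'})/N$ converges in probability to a constant. This variable is bounded, so $\ddot\Lambda=o(N^2)$. Equation~\eqref{eq:key} gives $\gamma\to0$. Now apply Theorem~\ref{thm:typ} with $\delta\to0$ slowly.

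For Corollary~\ref{cor:path}, shift the lowest populated energy to zero. Then $\Lambda=\log\sum_nw_n^2e^{-2\tau E_n}$, with $w_n=\Tr\Pi_n\rho_0$. At $\tau_1$ the lowest level has probability at least $1/2$, so $S_2(\tau_1)\le\log4$. Integration by parts gives
\[
 \int_0^\infty\tau\ddot\Lambda\,d\tau=\Lambda(0)-\Lambda(\infty)\le2\log(1/w_0).
\]
By the Cauchy--Schwarz inequality with weight $1+\tau$,
\[
 \Big(\int_0^{\tau_1}\!\ddot\Lambda^{1/2}d\tau\Big)^2\le2\Big(W+\log\frac1{w_0}\Big)\log(1+\tau_1),
\]
which is $O(N\log N)$. The exceptional values have measure at most $\int_{\gamma>\epsilon}|\dot S_2|\,d\tau$. By Eq.~\eqref{eq:key}, this is at most $\epsilon^{-1}\int_0^{\tau_1}\ddot\Lambda^{1/2}d\tau$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:chain}}

We use the following results of Araki \cite{Araki}, in the finite-interval form of Ref.~\cite{BCP}. All constants are independent of the intervals.
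\begin{enumerate}
\item For adjacent intervals $I,J$ and $x$ in a bounded subset of $\mathbb C$, the operator $e^{-xH_{I\cup J}}e^{x(H_I+H_J)}$ and its inverse have norm at most $K$. It is within $Ke^{-cr}$ of an operator supported within distance $r$ of the cut.
\item In the Gibbs state of an interval, operators on subintervals at distance $r$ satisfy $|\Cov(O_1,O_2)|\le Ke^{-cr}\|O_1\|\|O_2\|$.
\item The pressure of the infinite chain is real analytic in $\beta$.
\end{enumerate}
Let $H'=H_R+H_{R^c}$, and let $\sigma$ and $\sigma'$ be the Gibbs states of these two terms. Put
\[
 O=e^{\beta H'/2}e^{-\beta H}e^{\beta H'/2},\qquad Q=\Tr_{R^c}[O\,(\openone\otimes\sigma')].
\]
Then
\[
 \rho=\sigma^{1/2}Q\sigma^{1/2}/z,\qquad z=\Tr\sigma Q .
\]
Apply fact 1 at the two ends of $R$. It gives $K^{-1}\le O\le K$, and the same bounds follow for $Q$ and $z$. In particular $\|\rho\|_2\ge\|\sigma\|_2/K$.

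Cauchy's estimate gives $\|\partial_\beta O\|\le K$. Differentiating $\sigma'$ inside a matrix element of $Q$ produces a sum of covariances between the terms of $H_{R^c}$ and a bounded operator quasi-localized at the cuts. By facts 1 and 2 this sum is bounded, so $\|\partial_\beta Q\|\le K$. Fact 2 also gives $\Var_\sigma H_R\le K\ell$, so $|\partial_\beta z|\le K\sqrt\ell$.

Let $h=H_R-\langle H_R\rangle_{2\beta}$ and $T_0=\langle H_R\rangle_\beta-\langle H_R\rangle_{2\beta}$, with averages in Gibbs states of $H_R$. From $C=-\partial_\beta\rho$ we obtain
\[
 C+T_0\rho=\frac{h\rho+\rho h}2-\frac{\sigma^{1/2}(\partial_\beta Q)\sigma^{1/2}}z+\frac{\partial_\beta z}z\rho .
\]
By H\"older's inequality the last two terms have norm at most $K\sqrt\ell\|\sigma\|_2$, and
\[
 \|h\rho\|_2\le K\|h\sigma^{1/2}\|_4\|\sigma^{1/2}\|_4=K\langle h^4\rangle_{2\beta}^{1/4}\|\sigma\|_2 .
\]
Expand $h^4$ into centered local terms at ordered positions $x_1\le\dots\le x_4$. By fact 2, each expectation is at most $Ke^{-c\max(x_2-x_1,\,x_4-x_3)}$. Summing gives $\langle h^4\rangle_{2\beta}\le K\ell^2$. Hence
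\[
 \|C+T_0\rho\|_2\le K\sqrt\ell\,\|\rho\|_2 .
\]
Since $-T\rho$ is the projection of $C$ on $\rho$, the same bound holds with $T$ in place of $T_0$, and $|T-T_0|\le K\sqrt\ell$. The pressure is convex, analytic and not affine, so it is strictly convex. Thus $T_0/\ell$ has a positive limit, and $\gamma\le K/\sqrt\ell$ for large $\ell$. \hfill$\square$

To derive Eq.~\eqref{eq:eps}, start from $C=\sum_nw_n(E_n-E)\rho_n$. By Eq.~\eqref{eq:eth} and the Cauchy--Schwarz inequality, replacing $\rho_n$ with $\varrho(E_n/N)$ costs $\Delta E\cdot o(N^{-1/2})=o(1)$. Taylor expansion about $E/N$ gives $(\Delta E^2/N)\varrho'(E/N)$, with remainder $O(\sum_nw_n|E_n-E|^3/N^2)=O(N^{-1/2})$. The same steps give $\rho\to\varrho(e)$. Finally, $\varrho'(e)$ is proportional to the thermal $C$, and $\gamma$ is unchanged when $C$ is rescaled.

\subsection{Proof of Theorem \ref{thm:nogo}}

The $k+1$ vectors $(p_j)_j$ and $(\Tr C_aA_j)_j$ in $\mathbb R^{n_A}$ are polynomials in the real and imaginary parts of $U$. A polynomial that vanishes on a set of positive Haar measure vanishes identically, because the unitary group is connected. In particular, all $p_j>0$ almost surely.

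Let $r\le k+1<n_A$ be the largest rank of these vectors as $U$ varies. Choose $r$ of them whose wedge product $\Omega(U)$ is not identically zero. For almost every $U$, these $r$ vectors span the others. Equation~\eqref{eq:multi} then implies
\begin{equation}\label{eq:wedge}
 \Omega\wedge\sum_jp_j\log(p_j/\pi_j)\,\mathbf e_j=0,
\end{equation}
where $\mathbf e_j$ is the standard basis. Suppose that this holds on a set of positive measure.

Choose unit vectors in the ranges of $P_1$ and $P_2$, and let $V_\varphi$ be the real rotation by $\varphi$ in their plane. By Haar invariance and Fubini's theorem, there is a positive-measure set of $U$ for which Eq.~\eqref{eq:wedge} holds at $UV_\varphi$ for a positive-measure set of $\varphi$. Along this circle, $p_1+p_2$ and all other $p_j$ are positive constants, and
\[
 p_1=a+b\cos(2\varphi-\varphi_0).
\]
Since $\rho$ is not scalar, it has different expectation values in the images under $U$ of the two chosen vectors, for almost every $U$. For these $U$, $b\ne0$.

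By analyticity, Eq.~\eqref{eq:wedge} holds on a real interval of $\varphi$ where $p_1p_2>0$. Continue it to complex $\varphi$, once around a zero of $p_1$ and back. At that zero $p_2\ne0$, so the loop can be chosen to change only $\log p_1$, by a nonzero multiple of $2\pi i$. Subtracting the two equations gives $p_1\,\Omega\wedge\mathbf e_1=0$ for all $\varphi$.

At $\varphi=0$ we get $\Omega(U)\wedge\mathbf e_1=0$ on a set of positive measure, hence for all $U$. The same argument applies to every $\mathbf e_j$. But a nonzero $r$-vector with $r<n_A$ cannot have zero wedge product with every basis vector. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:xxx}}

Write $H=H_0+BM$ with $M=\sum_i\sigma_i^z$, and let $\psi$ be the initial state. For $J\in\{\openone,H_0,M\}$, let $\langle JA\rangle$ be the average over time $s$ of $\langle\psi|Je^{iH_0s}Ae^{-iH_0s}|\psi\rangle$. This equals $\Tr\omega JA$ whenever $A$ commutes with $M$. Put $\Sigma=\sigma_0^z\sigma_1^z$. Directly from the initial state,
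\[
 \langle H_0\rangle=-N,\quad\langle(H_0+N)^2\rangle=4N,\quad\langle M^2\rangle=N\sin^2\theta .
\]
For the variance, note that $(H_0+N)\psi$ is twice a sum of $N$ orthonormal states, each with the spins on one bond exchanged.

We use three symmetries. First, two-site translations and site reflections fix $\psi$, $H_0$ and $M$, and they act transitively on bonds. So we may replace $\sigma^z_0+\sigma^z_1$ by $2M/N$, and $\Sigma$ by its average over bonds.

Second, a rotation by $\pi$ about $y$ followed by a one-site shift fixes $\psi$ up to a phase, fixes $H_0$, and reverses $M$. Hence $\langle M\rangle=\langle H_0M\rangle=\langle M\Sigma\rangle=0$ and $E=-N$.

Third, $\psi$ and $H_0$ are invariant under rotations about the N\'eel axis. For $J\in\{\openone,H_0\}$ this gives
\[
 \langle J\Sigma\rangle=c_\parallel\cos^2\theta+c_\perp\sin^2\theta,\quad
 c_\parallel+2c_\perp=\langle JH_0\rangle/N,
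\]
where $c_\parallel$ and $c_\perp$ are the bond correlations along and across that axis.

For $J=\openone$, the bond has singlet weight $1/2$, so $c_\parallel,c_\perp\le0$. They do not both vanish, so $\langle\Sigma\rangle<0$. The projectors $A_\pm=\frac14[\openone\pm(\sigma_0^z+\sigma_1^z)+\Sigma]$ belong to both measurements, and
\[
 p_\pm=\frac{1+\langle\Sigma\rangle}4,\quad
 \Tr CA_\pm=\frac{\langle(H_0+N)\Sigma\rangle\pm2B\sin^2\theta}4 .
\]
So $p_+=p_->0$ while $\varepsilon_+\ne\varepsilon_-$. If $q=p$, this forces $\beta_A=0$ and $p=\pi$, contradicting $\langle\Sigma\rangle<0$.

At $\cos^2\theta=1/3$ we have $\langle J\Sigma\rangle=\langle JH_0\rangle/(3N)$. Thus $\langle\Sigma\rangle=-1/3$ and $\langle(H_0+N)\Sigma\rangle=4/3$, which gives Eq.~\eqref{eq:xxx}. For $B=0.809$, the multiplier solves
\[
 1.809\,e^{-3.618\beta_A}+0.191\,e^{-0.382\beta_A}=e^{\beta_A}.
\]
Evaluating both sides at $0.16$ and $0.17$ places $\beta_A$ between these values. Therefore
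\[
 1/q_-=1+e^{-3.236\beta_A}+2e^{1.382\beta_A}<4.13,
\]
and $q_--p_->0.075$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:free}}

By definition, $e^{tF_j}=Z(-t)p_j(-t)/p_j$. Hence
\begin{equation}\label{eq:reweight}
 q^{(t)}_j\propto p_j\,\frac{\pi_j}{p_j(-t)},
\end{equation}
which is the reweighting identity of Refs.~\cite{Zwanzig,FS} in the present setting. Part (a) follows upon normalization.

For (b), take $Y=X(-t)$ in Eq.~\eqref{eq:events}, and put $u'=LY$. The assumption $\Delta S>0$ gives $X\ne0$ and
\[
 \frac{\|Y\|_2^2}{\|X\|_2^2}=\frac{e^{-S_2(-t)}-1/m}{e^{-S_2(0)}-1/m}\le e^{-\Delta S}.
\]
On the event \eqref{eq:events}, both $|u_j|$ and $|u'_j|$ are at most $\eta/\sqrt\delta$, which is small. With $x_j=-\log(1+u'_j)$, Eq.~\eqref{eq:reweight} gives
\[
 D(p\|q^{(t)})=\log\E_pe^x-\E_px\le\E_px^2\le K\|u'\|^2 .
\]
Dividing by $D(p\|\pi)\ge\|u\|^2/K$ and using Eq.~\eqref{eq:events} proves (b).

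Part (c) uses the second-moment argument for weak eigenstate thermalization \cite{BKL}. Let $Y_j$ be the average over positions of the centered projectors $A_j-\pi_j$. Disjoint translates are orthogonal in the trace inner product, so $d^{-N}\Tr Y_j^2\le2\ell\pi_j/N$. Time averaging $Y\mapsto\bar Y=\sum_n\Pi_nY\Pi_n$ contracts the Hilbert--Schmidt norm. Therefore
\[
 d^{-N}\sum_b\langle b|\bar Y_j|b\rangle^2\le2\ell\pi_j/N .
\]
By Chebyshev's inequality and a union bound, all but the stated fraction of vectors satisfy $|\langle b|\bar Y_j|b\rangle|\le\epsilon\pi_j$ for every $j$. Heating $e^{-tH/2}|b\rangle$ by $t$ returns $|b\rangle$, so (a) applies for every $t$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{GE} C. Gogolin and J. Eisert, Rep. Prog. Phys. \textbf{79}, 056001 (2016).
\bibitem{SAVA} L. Scarpa, A. Alhajri, V. Vedral, and F. Anza, \emph{Observable Statistical Mechanics}, arXiv:2309.15173.
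\bibitem{AV} F. Anza and V. Vedral, Sci. Rep. \textbf{7}, 44066 (2017).
\bibitem{charges} L. Scarpa, N. Ranabhat, A. Te'eni, A. Alhajri, V. Vedral, F. Anza, and L. P. Garc\'ia-Pintos, arXiv:2507.22882.
\bibitem{GLMTZ} S. Goldstein, J. L. Lebowitz, C. Mastrodonato, R. Tumulka, and N. Zangh\`i, Phys. Rev. E \textbf{81}, 011109 (2010).
\bibitem{Reimann} P. Reimann, Phys. Rev. Lett. \textbf{115}, 010403 (2015).
\bibitem{AGH} F. Anza, C. Gogolin, and M. Huber, Phys. Rev. Lett. \textbf{120}, 150603 (2018).
\bibitem{Meier} F. Meier, T. Rivlin, T. Debarba, J. Xuereb, M. Huber, and M. P. E. Lock, arXiv:2406.01677.
\bibitem{Schindler} J. Schindler, P. Strasberg, N. Galke, A. Winter, and M. G. Jabbour, arXiv:2503.15612.
\bibitem{Varizi} A. D. Varizi, D. Jonathan, and T. R. de Oliveira, arXiv:2606.28660.
\bibitem{PCC} S. Pilatowsky-Cameo and S. Choi, \emph{Quantum thermalization must occur in translation-invariant systems at high temperature}, arXiv preprint (2024).
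\bibitem{Vikram} A. Vikram, arXiv:2604.02417.
\bibitem{AC} V. Alba and P. Calabrese, arXiv:1705.10765 and arXiv:1709.02193.
\bibitem{Fagotti} M. Fagotti, arXiv:2607.08655.
\bibitem{SVV} D. \v{S}tefankovi\v{c}, S. Vempala, and E. Vigoda, J. ACM \textbf{56}(3), 18 (2009).
\bibitem{Zwanzig} R. W. Zwanzig, J. Chem. Phys. \textbf{22}, 1420 (1954).
\bibitem{FS} A. M. Ferrenberg and R. H. Swendsen, Phys. Rev. Lett. \textbf{61}, 2635 (1988).
\bibitem{Srednicki} M. Srednicki, J. Phys. A \textbf{32}, 1163 (1999).
\bibitem{White} S. R. White, Phys. Rev. Lett. \textbf{102}, 190601 (2009).
\bibitem{SM} N. Shiraishi and K. Matsumoto, Nat. Commun. \textbf{12}, 5084 (2021).
\bibitem{Csiszar} I. Csisz\'ar, Ann. Probab. \textbf{3}, 146 (1975).
\bibitem{Bary} Yu. Baryshnikov, Probab. Theory Relat. Fields \textbf{119}, 256 (2001); see also J. Leake, C. S. McSwiggen, and N. K. Vishnoi, arXiv:2011.05417, Prop.~2.2.
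\bibitem{LV} L. Lov\'asz and S. Vempala, Random Struct. Algorithms \textbf{30}, 307 (2007).
\bibitem{Klartag} B. Klartag, Invent. Math. \textbf{168}, 91 (2007).
\bibitem{Araki} H. Araki, Commun. Math. Phys. \textbf{14}, 120 (1969).
\bibitem{BCP} A. Bluhm, \'A. Capel, and A. P\'erez-Hern\'andez, Quantum \textbf{6}, 650 (2022).
\bibitem{BKL} G. Biroli, C. Kollath, and A. M. L\"auchli, Phys. Rev. Lett. \textbf{105}, 250401 (2010).
\end{thebibliography}

\end{document}
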